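\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[top=30mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\za}{\zeta^{\mathfrak{a}}}
\newcommand{\bs}{\overline{\sigma}}
\newcommand{\wt}{\mathrm{wt}}
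\newcommand{\one}{\mathbf{1}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[]{Exact period polynomial relations and multiple harmonic sums without ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The motivic Lie algebra over $\ZZ$ is free, and the period polynomial relations of Ihara and Takao hold in it only modulo higher depth.
We show that they become exact relations, after correction by longer brackets, in the action on the fundamental group of $\mathbb{P}^1\setminus\{0,1,\infty\}$ modulo the square of the residue at $1$.
All of them come from one identity, for a product of Deligne associators over the primitive vectors of a lattice.
As an application, we prove that the theorem on dropping ones from multiple zeta values has no motivic analogue for multiple harmonic sums modulo prime powers.
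The sums without ones generate everything up to weight $11$, each cusp form gives an obstruction, and in large weight they generate an exponentially small part.
\end{abstract}
\maketitle

% --------------------------------------------------------------------------
\section{Introduction}\label{sec:intro}
% --------------------------------------------------------------------------
An \emph{index} is a tuple $\bk=(k_1,\dots,k_r)$ of positive integers. It has weight $\wt(\bk)\coloneqq k_1+\cdots+k_r$ and depth $r$, and it defines the \emph{multiple harmonic sums}
\[
\zeta_{<N}(\bk)\coloneqq\sum_{0<n_1<\cdots<n_r<N}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}}.
\]
If $k_r\geq2$, their limit is the \emph{multiple zeta value} (MZV) $\zeta(\bk)$.
The residues $\zeta_{<p}(\bk)\bmod p$, for all large primes $p$, form the \emph{finite multiple zeta value} (FMZV) $\zeta_{\cA}(\bk)$ of Kaneko and Zagier \cite{KaZ}.
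We say that $\bk$ is \emph{without ones} if every $k_i$ is at least $2$.

Maesaka, Seki, and Watanabe \cite{MSW} wrote $\zeta_{<N}(\bk)$ as a Riemann sum of an iterated integral.
Hirose, Matsusaka, and Seki \cite{HMS} did the same for multiple polylogarithms, and used their identity both for $N\to\infty$ and modulo primes.
On the real side, this method has led to the following result.

\begin{theorem}[Hirose--Maesaka--Seki--Watanabe \cite{HMSW}]\label{thm:HMSW}
Every MZV is a $\ZZ$-linear combination of MZVs of the same weight whose indices are without ones.
\end{theorem}

Over $\QQ$ the entries $2$ and $3$ suffice, by Brown \cite{B1}, and Hirose \cite{H2} has shown that only odd denominators are then needed.
We ask what happens at $N=p$.
The literal analogue of Theorem~\ref{thm:HMSW} is not reasonable, since $\zeta_{\cA}(3)=0$ while $\zeta_{\cA}(1,2)$ is given by $3B_{p-3}$.
But this Bernoulli number reappears in $\zeta_{<p}(2)\bmod p^2$.
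The right question is therefore whether the full $p$-adic expansions of the sums without ones contain everything.
We shall see that they do not, and that the obstruction comes from cusp forms.

This is a consequence of a theorem on the motivic Lie algebra, which we state first.
For a $\QQ$-algebra $K$, let $\cG(K)$ be the set of group-like series in $K\nc{x,y}$ with no linear terms.
It is a group under Ihara's product
\[
F\circ G\coloneqq G(x,FyF^{-1})\,F,
\]
and it acts on $K\nc{x,y}$ by $x\mapsto x$, $y\mapsto FyF^{-1}$.
We write $\{\ ,\ \}$ for the bracket of its Lie algebra.
Weight and depth mean the total degree and the degree in $y$.
Let $\cU\subset\cG$ be the pro-unipotent part of the motivic Galois group of mixed Tate motives over $\ZZ$, and let $\fg$ be its graded Lie algebra.
By Deligne--Goncharov \cite{DG} and Brown \cite{B1}, $\fg$ is freely generated by elements $\sigma_3,\sigma_5,\sigma_7,\dots$, where $\sigma_a$ has weight $a$ and
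\[
\sigma_a=\bs_a+(\text{terms of depth}\geq2),\qquad \bs_a\coloneqq\ad_x^{a-1}(y).
\]
Throughout, $a$ and $b$ denote odd integers $\geq3$.

For even $k$, let $S_k$ be the space of cusp forms of weight $k$ for $\mathrm{SL}_2(\ZZ)$.
Let $\mathsf{P}_k$ be the space of rational vectors $(p_{a,b})_{a<b,\,a+b=k}$ for which the polynomial
\[
P(X,Y)=\sum_{a<b}p_{a,b}\,(X^{a-1}Y^{b-1}-X^{b-1}Y^{a-1})
\]
satisfies $P(X,Y)+P(Y,-X-Y)+P(-X-Y,X)=0$.
These are the restricted even period polynomials, and $\dim_{\QQ}\mathsf{P}_k=\dim_{\CC}S_k$ by the Eichler--Shimura theorem.

\begin{theorem}[Ihara--Takao \cite{I}, Schneps \cite{Sc}]\label{thm:IT}
In weight $k$, we have $\sum_{a<b}p_{a,b}\{\bs_a,\bs_b\}=0$ if and only if $(p_{a,b})\in\mathsf{P}_k$.
\end{theorem}

These relations underlie the modular relations for double zeta values \cite{GKZ} and the Broadhurst--Kreimer conjecture (see \cite{B3}).
They concern only leading terms for the depth filtration, and they cannot hold in the free Lie algebra $\fg$.
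Our main result finds a natural representation of $\fg$ in which they do hold.
The two-sided ideal $(y^2)$ is stable under $\cG$.
The kernel of the action of $\fg$ on $\QQ\nc{x,y}/(y^2)$ is the graded ideal
\[
\fr\coloneqq\{\psi\in\fg\mid[\psi,y]\in(y^2)\}.
\]
Put $\fg^{(3)}\coloneqq\{\fg,\{\fg,\fg\}\}$.

\begin{theorem}[Exact period polynomial relations]\label{thm:main}
For every even $k$ and every $(p_{a,b})\in\mathsf{P}_k$, there is an element $\psi\in\fr$ of weight $k$ with
\[
\psi\equiv\sum_{a<b}p_{a,b}\{\sigma_a,\sigma_b\}\pmod{\fg^{(3)}}.
\]
Conversely, these classes span the image of $\fr$ in $\fg/\fg^{(3)}$.
The ideal $\fr$ vanishes in weights $\leq11$, and in weight $12$ it is spanned by $\{\sigma_3,\sigma_9\}-3\{\sigma_5,\sigma_7\}$.
\end{theorem}

Thus $\cU$ does not act faithfully on unipotent connections on $\mathbb{P}^1\setminus\{0,1,\infty\}$ whose residue at $1$ has square zero.
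It does act faithfully if ``square'' is replaced by ``cube'' (Proposition~\ref{prop:cube}).

The elements $\psi$ of all weights come from one formula.
Let $\Phi\in\cG(\RR)$ be the Drinfeld associator, normalized so that the word
\[
w_{\bk}\coloneqq yx^{k_1-1}\cdots yx^{k_r-1}
\]
has coefficient $\zeta(\bk)$ when $k_r\geq2$.
For a series $F$ and $w\in\CC^{\times}$, put $F_w\coloneqq F(x/w,y/w)$.
The \emph{Deligne associator} $W$ is defined by
\begin{equation}\label{eq:W}
W\circ\Phi_{-1}=\Phi.
\end{equation}
Its coefficients are the single-valued MZVs, and it lies in $\cU(\RR)$ (Brown \cite{B2}).

Let $\Lambda\subset\CC$ be a lattice, and let $\theta_0\in\RR$ be an angle which is not the argument of a lattice vector.
Order the primitive vectors $w\in\Lambda$ by their arguments $\theta_w\in(\theta_0,\theta_0+2\pi)$, and form the Ihara product
\[
R_{\Lambda}\coloneqq\prod_{w\in\Lambda\text{ primitive}}W_w\in\cU(\CC),
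\]
with arguments increasing from left to right.
It converges absolutely in each weight, because $W-1$ begins in weight $3$.

\begin{theorem}[Lattice product formula]\label{thm:lattice}
For every lattice $\Lambda$, we have
\[
R_{\Lambda}\,y\equiv y\,R_{\Lambda}\pmod{(y^2)}.
\]
\end{theorem}

We return to harmonic sums.
The coordinate ring $\cM=\bigoplus_k\cM_k$ of $\cU$ is the Hopf algebra of motivic MZVs modulo $\zeta(2)$.
Let $\za(\bk)\in\cM$ be the function that takes the coefficient of $w_{\bk}$.
For $n\geq0$, define $s_n(\bk)\in\cM_{\wt(\bk)+n}$ by
\begin{align*}
s_n(\bk)\coloneqq{}&\sum_{i=0}^{r}(-1)^{k_{i+1}+\cdots+k_r}\za(k_1,\dots,k_i)\\
&\times\sum_{\substack{l_{i+1}+\cdots+l_r=n\\ l_j\geq0}}\ \prod_{j>i}\binom{k_j+l_j-1}{l_j}\,\za(k_r+l_r,\dots,k_{i+1}+l_{i+1}).
\end{align*}
By a formula of Akagi--Hirose--Yasuda and Jarossay \cite{J} (see also Rosen \cite{R}), the $p$-adic period of $\sum_ns_n(\bk)$ is $p^{\wt(\bk)}\zeta_{<p}(\bk)$.
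So the $s_n(\bk)$ are the motivic versions of the terms of the $p$-adic expansion, and $s_0(\bk)$ is the motivic version of $\zeta_{\cA}(\bk)$.
If all indices are allowed, the $s_0(\bk)$ already span $\cM$, by Yasuda's theorem \cite{Y}.
Let $\cB\subset\cM$ be the subalgebra generated by all $s_n(\bk)$ with $n\geq0$ and $\bk$ without ones.

\begin{theorem}[Ones cannot be dropped]\label{thm:harmonic}
The algebra $\cB$ is a graded Hopf subalgebra of $\cM$, with the following properties.
\begin{enumerate}[leftmargin=8mm,font=\normalfont]
\item\label{it:low} We have $\cB_k=\cM_k$ for $k\leq11$, and $\dim\cM_k/\cB_k\geq\dim S_k$ for every even $k$.
\item\label{it:double} An element of $\cM$ of coradical degree at most $2$ lies in $\cB$ if and only if it is a linear combination of $\za(\bk)$ of depth at most $2$.
\item\label{it:growth} We have $\dim\cB_k\leq b_k$, where
\[
\sum_{k\geq0}b_kt^k=\left(1-\frac{t^3}{1-t^2}+t^{12}+\frac{t^{16}}{1-t^2}\right)^{-1}.
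\]
In particular, $\dim\cB_k/\dim\cM_k$ tends to $0$ exponentially.
\end{enumerate}
\end{theorem}

The growth rate of $b_k$ is $1.308\ldots$, and that of $\dim\cM_k$ is $1.324\ldots$.
For the actual FMZVs without ones, we obtain the unconditional upper bound $b_k$ (Corollary~\ref{cor:FMZV}).
To conclude that they span a proper subspace of all FMZVs, one needs the conjecture of \cite{KaZ} that the latter has dimension $\dim\cM_k$; see Seki \cite{Se} for recent progress around this conjecture.
We also do not prove that the elements in Theorem~\ref{thm:main} generate the ideal $\fr$ (see Remark~\ref{rem:question}).

The closest earlier result is Brown's observation \cite{B3} that his exceptional elements, which are explicit solutions of the linearized double shuffle equations in depth $4$, are \emph{sparse}.
This is a depth-graded counterpart of the condition that defines $\fr$.
Period polynomial relations also hold exactly among elliptic derivations \cite{P} and among the related double shuffle solutions with poles \cite{B4}, but these are not elements of $\fg$.
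Other appearances of cusp forms in the theory of FMZVs concern fixed small depth \cite{KaZ,HST,BR}.

The proof of Theorem~\ref{thm:lattice} uses nested sums over a lattice.
Summing them row by row is the method used for multiple Eisenstein series in \cite{GKZ,BT}, and sums over the whole lattice occur as the multiple $\wp$-functions of Kanno and Kina \cite{KK}.
We rotate the ordering of the lattice through a full turn.
At each rational direction all rows are reversed, and this reversal is the action of $W_w$.
The argument has the same shape as the consistency condition in wall-crossing formulas.

Section~\ref{sec:line} treats a single row, and Section~\ref{sec:lattice} carries out the rotation.
We deduce Theorem~\ref{thm:main} in Section~\ref{sec:cusp} and Theorem~\ref{thm:harmonic} in Section~\ref{sec:harmonic}.
Section~\ref{sec:misc} contains two complements.

% --------------------------------------------------------------------------
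\section{Nested sums along a line}\label{sec:line}
% --------------------------------------------------------------------------
\subsection{The algebra of indices without ones}
% --------------------------------------------------------------------------
Put $z_k\coloneqq yx^{k-1}$, so that $\CC+y\CC\nc{x,y}=\CC\nc{z_1,z_2,\dots}$.
All series are completed with respect to the weight.
Let
\[
B\coloneqq\CC\nc{z_2,z_3,\dots},
\]
and let $\pi\colon\CC\nc{z_1,z_2,\dots}\to B$ be the homomorphism that sets $z_1=0$.
We write $B_{>n}$ for the ideal of terms of weight $>n$.
Note that
\begin{equation}\label{eq:pi}
uy\equiv\pi(u)y\pmod{(y^2)}\qquad(u\in\CC\nc{z_1,z_2,\dots}).
\end{equation}

For $F\in\cG(\CC)$, let $[F]$ be the automorphism $x\mapsto F^{-1}xF$, $y\mapsto y$.
Since $F\circ G=F\cdot[F](G)$, we have $[F\circ G]=[F][G]$.
The automorphism $[F]$ preserves $\CC\nc{z_1,z_2,\dots}$ and fixes $z_1$.
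Hence it induces an automorphism $\rho(F)$ of $B$, and $\rho$ is a group homomorphism.
There are unique expansions
\[
F=\sum_{j\geq0}x^jF^+_j,\qquad yF^{-1}=\sum_{i\geq0}F^-_iyx^i\qquad(F_j^{\pm}\in\CC\nc{z_1,z_2,\dots}),
\]
and they give
\begin{equation}\label{eq:rho}
\pi([F](z_k))=\pi(yF^{-1}x^{k-1}F)=\sum_{i,j\geq0}\pi(F_i^-)\,\pi(z_{k+i+j})\,\pi(F_j^+)\qquad(k\geq1).
\end{equation}
The left-hand side is $\rho(F)(z_k)$ for $k\geq2$, and it is $0$ for $k=1$.

\begin{lemma}\label{lem:inner}
Let $F\in\cG(\CC)$ and $\beta\in1+B_{>0}$.
If $\rho(F)(u)=\beta u\beta^{-1}$ for all $u\in B$, then $FyF^{-1}\equiv y\pmod{(y^2)}$.
\end{lemma}
\begin{proof}
The constant terms of $F_j^+$ and $F_j^-$ are $\delta_{j,0}$, because $F(x,0)=1$.
Let $v$ be a word in $z_2,z_3,\dots$, let $m\geq0$, and take $k\geq2$ larger than the weight of $v$.
Compare the coefficients of $z_{k+m}v$ and of $vz_{k+m}$ in \eqref{eq:rho} with those in $\beta z_k\beta^{-1}$.
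Since no letter of $v$ has subscript $\geq k$, we obtain
\[
\pi(F_m^+)=\delta_{m,0}\,\beta^{-1},\qquad\pi(F_m^-)=\delta_{m,0}\,\beta.
\]
By \eqref{eq:pi}, we have $Fy\equiv\beta^{-1}y$ and $yF^{-1}\equiv\beta y$.
Hence $FyF^{-1}\equiv\beta^{-1}yF^{-1}\equiv y$.
\end{proof}

% --------------------------------------------------------------------------
\subsection{Reversing the order of summation}
% --------------------------------------------------------------------------
For $w\in\CC^{\times}$, put
\[
M(s)\coloneqq1+\sum_{k\geq2}\frac{z_k}{s^k},\qquad
P_w(s)\coloneqq\cdots M(s-w)M(s)M(s+w)\cdots.
\]
The coefficient of $z_{k_1}\cdots z_{k_r}$ in $P_w(s)$ is the absolutely convergent sum of $\prod_i(s+n_iw)^{-k_i}$ over all integers $n_1<\cdots<n_r$.
For $w=1$, this is a multitangent function.
The next lemma is Bouillot's reduction of these functions to depth one \cite{Bo}, written in terms of $\rho$; related formulations are in \cite{BT,H1,KM}.

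\begin{lemma}\label{lem:tangent}
We have
\[
P_w(s)=1+\sum_{k\geq2}\rho(\Phi_w)(z_k)\sum_{n\in\ZZ}\frac{1}{(s+nw)^k}.
\]
\end{lemma}
\begin{proof}
Replacing $s$ by $s/w$ and $z_k$ by $w^{-k}z_k$ reduces the claim to $w=1$.
For any $F\in\cG(\CC)$, the shuffle relations with the letter $x$ give the standard formula
\begin{equation}\label{eq:reg}
F[x^nw_{\bk}]=(-1)^n\sum_{l_1+\cdots+l_r=n}\ \prod_{j=1}^r\binom{k_j+l_j-1}{l_j}\,F[w_{(k_1+l_1,\dots,k_r+l_r)}],
\end{equation}
where $F[v]$ is the coefficient of the word $v$.
For $F=\Phi$ and $\bk$ without ones, this is the coefficient of $s^n$ in $\sum_{0<n_1<\cdots<n_r}\prod_j(s+n_j)^{-k_j}$.
Moreover, $\Phi^{-1}$ is obtained from $\Phi$ by reversing all words and multiplying by $(-1)^{\text{weight}}$.
Hence, for $|s|<1$,
\[
\sum_j\pi(\Phi^+_j)s^j=M(s+1)M(s+2)\cdots,\qquad\sum_i\pi(\Phi^-_i)s^i=\cdots M(s-2)M(s-1).
\]
By \eqref{eq:rho}, the principal part of $P_1(s)$ at $s=0$ is $\sum_{k\geq2}\rho(\Phi)(z_k)s^{-k}$.
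So each coefficient of the difference of the two sides of the lemma is entire and $1$-periodic.
It tends to $0$ as $|\im s|\to\infty$, and therefore vanishes.
\end{proof}

\begin{proposition}\label{prop:reverse}
For every $w\in\CC^{\times}$, we have $P_w(s)=\rho(W_w)\bigl(P_{-w}(s)\bigr)$.
\end{proposition}
\begin{proof}
Rescaling \eqref{eq:W} gives $\Phi_w=W_w\circ\Phi_{-w}$.
The inner sums in Lemma~\ref{lem:tangent} are the same for $w$ and $-w$.
\end{proof}

The automorphism $\rho(W_w)$ does not depend on $s$.
It therefore reverses all lines parallel to $w$ at once.

% --------------------------------------------------------------------------
\section{Proof of Theorem~\ref{thm:lattice} by rotating the order}\label{sec:lattice}
% --------------------------------------------------------------------------
Fix $\Lambda$, $\theta_0$, a point $s\in\CC\setminus\Lambda$, and a positive integer $d$.
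We work in the finite-dimensional algebra $B/B_{>d}$ with a submultiplicative norm.
Implied constants may depend on $\Lambda$, $s$, and $d$.
The letter $w$ always denotes a primitive vector of $\Lambda$.

% --------------------------------------------------------------------------
\subsection{Orders and jump functions}
% --------------------------------------------------------------------------
Let $\Theta$ be the set of $\theta\in[\theta_0,\theta_0+2\pi]$ different from all $\theta_w$.
Each $\theta\in\Theta$ defines a total order on $\Lambda$ by
\[
\lambda\prec\mu\iff\im\bigl(e^{-i\theta}(\mu-\lambda)\bigr)>0.
\]
As $\theta$ tends to $\theta_w$ from below or from above, we obtain two limit orders, which we call $w-$ and $w+$.
To describe them, complete $w$ to a basis $(w,w')$ of $\Lambda$ with $\im(w'/w)>0$, and call $\{mw'+nw\mid n\in\ZZ\}$ the $m$th row.
Both orders arrange the rows by increasing $m$.
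Inside a row, $n$ increases in the order $w-$ and decreases in the order $w+$.

Let $H_w\colon\Theta\to\{0,1\}$ be the indicator function of $\theta>\theta_w$.
Let $\cJ$ be the space of functions on $\Theta$ of the form
\[
h=h_0+\sum_wh_wH_w,\qquad\|h\|\coloneqq|h_0|+\sum_w|h_w|<\infty.
\]
A product of two of the functions $H_w$ is one of them, so $\cJ$ is a Banach algebra.
The one-sided limits $h\mapsto h(w\pm)$ at $\theta_w$ are continuous homomorphisms, and $h_w=h(w+)-h(w-)$.
In particular,
\begin{equation}\label{eq:constant}
\text{an element of $\cJ$ with no jumps is constant.}
\end{equation}
For fixed $\lambda$ and $\mu$, the indicator $\one_{\lambda\prec\mu}$ belongs to $\cJ$ and has norm at most $3$.

% --------------------------------------------------------------------------
\subsection{Definition of the lattice product}
% --------------------------------------------------------------------------
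We would like to multiply all $M(s+\lambda)$ in the order $\prec$.
The terms $z_2/(s+\lambda)^2$ are not absolutely summable, so we first remove them by a telescoping factor.
Put $c(\lambda)\coloneqq\lambda^{-2}$ for $\lambda\neq0$ and $c(0)\coloneqq0$.
For any of the orders above, including the limit orders, put
\begin{equation}\label{eq:f}
f(\lambda)\coloneqq\sum_{\mu\in\Lambda}c(\mu)\,(\one_{\mu\prec\lambda}-\one_{\mu\prec0}).
\end{equation}
The summand is supported in a strip of finite width, so the sum converges absolutely.

\begin{lemma}\label{lem:f}
As a function of $\theta$, $f(\lambda)$ belongs to $\cJ$ and has norm $O(\log(|\lambda|+2))$.
Its one-sided limits at $\theta_w$ are the values of \eqref{eq:f} for the orders $w\pm$.
\end{lemma}
\begin{proof}
Fix one of the orders, and let $\epsilon(\nu)\in\{1,0,-1\}$ be the sign of $\nu$ with respect to it.
Then
\[
f(\lambda)+\frac{c(\lambda)}{2}=\frac12\lim_{N\to\infty}\sum_{|\mu|\leq N}c(\mu)\bigl(\epsilon(\lambda-\mu)+\epsilon(\mu)\bigr).
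\]
The terms $c(\mu)\epsilon(\mu)$ cancel under $\mu\mapsto-\mu$.
In the other terms, put $\nu=\lambda-\mu$ and replace the disc $|\lambda-\nu|\leq N$ by $|\nu|\leq N$.
For fixed $\lambda$, this affects $O(N)$ terms of size $O(N^{-2})$.
Pairing $\nu$ with $-\nu$, we obtain
\begin{equation}\label{eq:f2}
f(\lambda)=-\frac{c(\lambda)}{2}+\frac14\sum_{\nu\in\Lambda}\bigl(c(\lambda-\nu)-c(\lambda+\nu)\bigr)\epsilon(\nu).
\end{equation}
The sum of $|c(\lambda-\nu)-c(\lambda+\nu)|$ over $|\nu|\leq2|\lambda|$ is $O(\log(|\lambda|+2))$.
For $|\nu|>2|\lambda|$ the terms are $O(|\lambda||\nu|^{-3})$, and their sum is $O(1)$.
Since $\epsilon(\nu)$ has norm at most $5$ in $\cJ$, both assertions follow from \eqref{eq:f2}.
\end{proof}

Define
\[
N_{\lambda}\coloneqq e^{f(\lambda)z_2}\,M(s+\lambda)\,e^{-(f(\lambda)+c(\lambda))z_2}\ \in\ \cJ\otimes B/B_{>d}.
\]
We have $M(s+\lambda)e^{-c(\lambda)z_2}=1+O(|\lambda|^{-3})$.
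So Lemma~\ref{lem:f} gives $\|N_{\lambda}-1\|=O(|\lambda|^{-3}\log^d|\lambda|)$ as $|\lambda|\to\infty$, and the ordered product
\[
E\coloneqq\sum_{r=0}^{d}\ \sum_{\lambda_1,\dots,\lambda_r\in\Lambda}\one_{\lambda_1\prec\lambda_2}\cdots\one_{\lambda_{r-1}\prec\lambda_r}\,(N_{\lambda_1}-1)\cdots(N_{\lambda_r}-1)
\]
converges absolutely in $\cJ\otimes B/B_{>d}$.
For every order, it has the form
\begin{equation}\label{eq:E}
E=1+\sum_{k\geq2}\wp_k(s)z_k+(\text{words with at least two letters }z_j),
\end{equation}
where $\wp_2$ is the Weierstrass function of $\Lambda$ and $\wp_k(s)\coloneqq\sum_{\lambda}(s+\lambda)^{-k}$ for $k\geq3$.

% --------------------------------------------------------------------------
\subsection{Crossing a rational direction}
% --------------------------------------------------------------------------
With $(w,w')$ as above, put
\[
g_w\coloneqq\frac12\sum_{m\in\ZZ}\ \sum_{n\in\ZZ}c(mw'+nw)=\frac{G_2(w'/w)}{2w^2},
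\]
where $G_2$ is the Eisenstein series of weight $2$.
The function $G_2(\tau)-\pi/\im\tau$ is modular of weight $2$, and $|w|^2\im(w'/w)$ is the covolume of $\Lambda$.
Hence the numbers $g_w$ are bounded.

\begin{lemma}\label{lem:cross}
We have $E(w-)=\alpha_w\cdot\rho(W_w)\bigl(E(w+)\bigr)\cdot\beta_w$, where
\[
\alpha_w\coloneqq e^{-g_wz_2}\,\rho(W_w)(e^{g_wz_2}),\qquad\beta_w\coloneqq\rho(W_w)(e^{g_wz_2})\,e^{-g_wz_2}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:f}, $E(w\mp)$ is the product of the $N_{\lambda}$ formed with the order $w\mp$.
It converges absolutely, so we may compute it row by row.
If $\lambda'$ is the successor of $\lambda$, then $f(\lambda')=f(\lambda)+c(\lambda)$.
Hence the exponentials between consecutive factors cancel.

Let $f_m$ be the limit of $f(\lambda)$ toward the beginning of the $m$th row.
By \eqref{eq:f}, the limit toward its end is $f_{m+1}$, and
\[
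f_1=-f_0=\frac12\sum_nc(nw),\qquad f_{m+1}-f_m=\sum_nc(mw'+nw).
\]
Since $c$ is even, $f_m\to\pm g_w$ as $m\to\pm\infty$.
The product over the $m$th row is $e^{f_mz_2}P_{\pm w}(s+mw')e^{-f_{m+1}z_2}$.
Therefore
\[
e^{g_wz_2}\,E(w\mp)\,e^{g_wz_2}=\lim_{L\to\infty}P_{\pm w}(s-Lw')\cdots P_{\pm w}(s)\cdots P_{\pm w}(s+Lw').
\]
Now apply Proposition~\ref{prop:reverse} to each factor.
\end{proof}

% --------------------------------------------------------------------------
\subsection{Proof of Theorem~\ref{thm:lattice}}
% --------------------------------------------------------------------------
Let $\gamma_w$ be the linear map $u\mapsto\alpha_w\,\rho(W_w)(u)\,\beta_w$ of $B/B_{>d}$.
Since $W_w=1+O(|w|^{-3})$ and $g_w$ is bounded, each of $\rho(W_w)$, $\alpha_w$, $\beta_w$, and $\gamma_w$ is $1+O(|w|^{-3})$.
So the product
\[
\Pi\coloneqq\prod_w\bigl(1+H_w\cdot(\gamma_w-1)\bigr),
\]
with arguments increasing from left to right, converges absolutely in $\cJ\otimes\mathrm{End}(B/B_{>d})$.
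We have $\Pi(\theta_0)=1$ and $\Pi(w+)=\Pi(w-)\gamma_w$.
By Lemma~\ref{lem:cross}, $\Pi E$ has no jumps, and it is constant by \eqref{eq:constant}.

A composite of maps of the form $u\mapsto\alpha\,\rho(F)(u)\,\beta$ has the same form, and the series $F$ are multiplied by Ihara's product.
By the estimates above, all three components converge in the infinite composite $\Pi(\theta_0+2\pi)$.
The angles $\theta_0$ and $\theta_0+2\pi$ define the same order.
Hence $E_0\coloneqq E(\theta_0)$ satisfies
\[
E_0=\alpha\cdot\rho(R_{\Lambda})(E_0)\cdot\beta.
\]
All our constructions are compatible with increasing $d$, so this is an identity in $B$.
The elements $\alpha,\beta\in1+B_{>0}$ do not depend on $s$.
Put $\kappa\coloneqq\alpha\beta$ and $\varphi(u)\coloneqq\beta^{-1}\rho(R_{\Lambda})(u)\beta$.
Then
\begin{equation}\label{eq:fixed}
E_0=\kappa\,\varphi(E_0)\qquad\text{for all }s\in\CC\setminus\Lambda.
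\end{equation}

We claim that $\kappa-1$ and all $\varphi(z_k)-z_k$ lie in $B_{>n}$ for every $n$.
This is clear for $n=0$.
If it holds for $n-1$, then $\varphi$ fixes every word with at least two letters modulo $B_{>n}$.
So \eqref{eq:E} and \eqref{eq:fixed} give
\[
(\kappa-1)+\sum_{2\leq k\leq n}\wp_k(s)\bigl(\varphi(z_k)-z_k\bigr)\equiv0\pmod{B_{>n}}.
\]
The functions $1,\wp_2,\wp_3,\dots$ have poles of distinct orders at $0$, so they are linearly independent.
Also $\varphi(z_k)-z_k\in B_{>n}$ for $k>n$.
This proves the claim for $n$.

Thus $\varphi$ is the identity, and $\rho(R_{\Lambda})$ is conjugation by $\beta$.
The theorem follows from Lemma~\ref{lem:inner}.\qed

% --------------------------------------------------------------------------
\section{Exact period polynomial relations}\label{sec:cusp}
% --------------------------------------------------------------------------
Let $\cN\subset\cU$ be the kernel of the action on $\QQ\nc{x,y}/(y^2)$.
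Its graded Lie algebra is $\fr$, and $R_{\Lambda}\in\cN(\CC)$ by Theorem~\ref{thm:lattice}.
Hence every homogeneous component of $\log R_{\Lambda}$ lies in $\fr\otimes\CC$.
Here $\log$ is the logarithm of the pro-unipotent group $\cU$.

% --------------------------------------------------------------------------
\subsection{The quadratic term}
% --------------------------------------------------------------------------
Define the absolutely convergent series
\[
C_{a,b}(\Lambda)\coloneqq\sum_{\lambda,\mu\in\Lambda\setminus\{0\}}\frac{\sgn\im(\mu/\lambda)}{\lambda^a\mu^b}=-C_{b,a}(\Lambda).
\]

\begin{lemma}\label{lem:quadratic}
Modulo $\fg^{(3)}\otimes\CC$, we have in each weight
\[
\log R_{\Lambda}\equiv\sum_{a<b}C_{a,b}(\Lambda)\{\sigma_a,\sigma_b\}.
\]
\end{lemma}
\begin{proof}
Equation \eqref{eq:W} gives $W\circ W_{-1}=1$, so $\log W$ has only components of odd weight.
The coefficient of $yx^{a-1}$ is additive on $\cG$, and by \eqref{eq:W} its value on $W$ is $2\zeta(a)$.
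Brackets of two generators have even weight.
Hence
\[
\log W_w\equiv\ell_w\coloneqq\sum_a2\zeta(a)w^{-a}\sigma_a,\qquad\ell_{-w}=-\ell_w.
\]
By the Baker--Campbell--Hausdorff formula,
\[
\log R_{\Lambda}\equiv\sum_w\ell_w+\frac12\sum_{\theta_v<\theta_w}\{\ell_v,\ell_w\},
\]
where $v$ and $w$ are primitive.
The first sum vanishes.
In the second, split $(\theta_0,\theta_0+2\pi)$ into two halves.
The pairs with $v$ and $w$ in different halves contribute $0$ in total, and the two halves contribute equally.
The expression $\sgn\im(w/v)\{\ell_v,\ell_w\}$ is invariant under $v\mapsto-v$, under $w\mapsto-w$, and under $v\leftrightarrow w$.
Therefore
\[
\log R_{\Lambda}\equiv\frac18\sum_{v,w}\sgn\im(w/v)\{\ell_v,\ell_w\}=\frac12\sum_{a,b}C_{a,b}(\Lambda)\{\sigma_a,\sigma_b\}.\qedhere
\]
\end{proof}

Write $C_{a,b}(\tau)$ for $C_{a,b}(\ZZ\tau+\ZZ)$.
Series of this kind are kernels for products of $L$-values (cf.~\cite{DO}).
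We need only the following.

\begin{lemma}\label{lem:span}
The functions $C_{a,b}(\tau)$ with $a+b=k$ span $S_k$.
If $S_k\neq0$, then $C_{3,k-3}\neq0$.
\end{lemma}
\begin{proof}
Put
\[
K_{a,b}(\tau)\coloneqq\sum_{\left(\begin{smallmatrix}m&n\\m'&n'\end{smallmatrix}\right)\in\mathrm{SL}_2(\ZZ)}\frac{1}{(m'\tau+n')^a(m\tau+n)^b}.
\]
We use two facts from Kohnen--Zagier \cite[Section~1]{KoZ} on the periods $r_j(h)\coloneqq\int_0^{\infty}h(it)t^j\,dt$ of $h\in S_k$.
First, $K_{a,b}$ is a cusp form, and its Petersson product with $h$ is a fixed nonzero multiple of $r_{b-1}(h)$; this is due to Cohen.
Second, if the even period polynomial of $h$ is a multiple of $X^{k-2}-1$, then $h=0$.
So $h$ is determined by $r_2(h),r_4(h),\dots,r_{k-4}(h)$, and the $K_{a,b}$ span $S_k$.
If $h$ is a Hecke eigenform, then $r_{k-4}(h)$ is a nonzero multiple of $L(h,k-3)$.
This is an absolutely convergent Euler product because $k\geq12$, so $K_{3,k-3}\neq0$.

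In $C_{a,b}(\tau)$, write $\mu=m\tau+n$ and $\lambda=m'\tau+n'$, and group the terms by the determinant $mn'-m'n$.
Opposite determinants contribute equally, since $b$ is odd.
With the Hecke operators $T_j$, we find
\[
C_{a,b}=2\sum_{j\geq1}j^{1-k}\,T_jK_{a,b}.
\]
The operator $\sum_jj^{1-k}T_j$ acts on a normalized eigenform $h$ by $L(h,k-1)\neq0$.
Hence it is invertible on $S_k$.
\end{proof}

% --------------------------------------------------------------------------
\subsection{Elements that do not act trivially}
% --------------------------------------------------------------------------
\begin{lemma}\label{lem:depth2}
Let $\psi$ be a Lie polynomial of degree $n\geq2$ in $x$ and of degree $1$ or $2$ in $y$.
If $[\psi,y]\in(y^2)$, then $\psi=0$.
\end{lemma}
\begin{proof}
Put $Y_j\coloneqq\ad_x^j(y)$.
In degree $1$, we have $\psi=cY_n$, and the word $xyx^{n-1}y$ has coefficient $\pm nc$ in $[\psi,y]$.
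So $c=0$.

In degree $2$, we have $\psi=\sum_{i+j=n}c_{ij}Y_iY_j$ with $c_{ij}=-c_{ji}$.
Encode the word $x^{n_0}yx^{n_1}yx^{n_2}$ by $v_0^{n_0}v_1^{n_1}v_2^{n_2}$.
Then $\psi$ becomes $q=\sum c_{ij}u_1^iu_2^j$, where $u_1=v_0-v_1$ and $u_2=v_1-v_2$.
If $n_0,n_1,n_2\geq1$, then $x^{n_0}yx^{n_1}yx^{n_2}y$ is not in $(y^2)$ and does not occur in $y\psi$.
So $q$ has no monomial divisible by $v_0v_1v_2$, which means that
\[
\partial_{u_1}\partial_{u_2}(\partial_{u_1}-\partial_{u_2})\,q=0.
\]
The homogeneous solutions of degree $n$ are spanned by $u_1^n$, $u_2^n$, and $(u_1+u_2)^n$.
By antisymmetry, $q=c(u_1^n-u_2^n)$, that is, $\psi=c[Y_n,y]$.
Then $[\psi,y]\equiv-2c\,yY_ny$, where the word $yxyx^{n-1}y$ has coefficient $\pm2nc$.
So $c=0$.
\end{proof}

\begin{lemma}\label{lem:eleven}
The element $\{\sigma_3,\{\sigma_3,\sigma_5\}\}$ does not lie in $\fr$.
\end{lemma}
\begin{proof}
The ideal $(y^2)$ is homogeneous for the depth.
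So it suffices to show that $[\psi,y]\notin(y^2)$ for $\psi\coloneqq\{\bs_3,\{\bs_3,\bs_5\}\}$.

Differentiating $\rho$ gives a Lie homomorphism $\chi\mapsto\delta_{\chi}$ into the derivations of $B$.
Write $\chi=\sum_jx^j\chi_j^+$ and $-y\chi=\sum_j\chi_j^-yx^j$.
By \eqref{eq:rho} and \eqref{eq:pi},
\begin{align*}
\delta_{\chi}(z_k)&=\sum_j\bigl(\pi(\chi_j^-)z_{k+j}+z_{k+j}\pi(\chi_j^+)\bigr),\\
[\chi,y]&\equiv\sum_j\bigl(\pi(\chi_j^-)yx^j+x^j\pi(\chi_j^+)y\bigr)\pmod{(y^2)}.
\end{align*}
If $[\chi,y]\in(y^2)$, then $\pi(\chi_j^{\pm})=0$ for $j\geq1$ and $\pi(\chi_0^-)=-\pi(\chi_0^+)$, so $\delta_{\chi}$ is inner.
We show that $\delta_{\psi}$ is not inner.

The first formula gives
\[
\delta_{\bs_a}(z_k)=\sum_{j=0}^{a-2}(-1)^j\binom{a-1}{j}[z_{k+j},z_{a-j}].
\]
These derivations descend to the quotient of $B$ by $z_5,z_6,\dots$.
There, up to inner derivations, $\delta_{\bs_3}=-2d_3$ and $\delta_{\bs_5}=-10d_5$, where
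\[
d_3\colon(z_2,z_3,z_4)\mapsto([z_3,z_2],[z_4,z_2],0),\qquad d_5\colon(z_2,z_3,z_4)\mapsto([z_3,z_4],0,0).
\]
We compute
\[
[d_3,d_5]\colon(z_2,z_3,z_4)\mapsto\bigl(-\ad_{z_4}^2(z_2)-\ad_{z_3}^2(z_4),\ \ad_{z_4}^2(z_3),\ 0\bigr).
\]
Hence $[d_3,[d_3,d_5]]$ kills $z_4$ and sends $z_3$ to $2\ad_{z_4}^3(z_2)+[z_4,\ad_{z_3}^2(z_4)]\neq0$.
If it were inner, it would be the bracket with an element of weight $11$ commuting with $z_4$.
The centralizer of $z_4$ consists of the series in $z_4$, so that element would be $0$.
\end{proof}

% --------------------------------------------------------------------------
\subsection{Proof of Theorem~\ref{thm:main}}
% --------------------------------------------------------------------------
Let $\overline{\fr}_k$ be the image in $\fg/\fg^{(3)}$ of the weight $k$ part $\fr_k$, and let $\psi\in\fr_k$.
Each depth component of $\psi$ commutes with $y$ modulo $(y^2)$.
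By Lemma~\ref{lem:depth2}, the components of depth $1$ and $2$ vanish if $k\geq4$, and the component of depth $1$ also vanishes if $k=3$.
Elements of $\fg^{(3)}$ have no terms of depth less than $3$.

If $k$ is odd, then $\psi\equiv c\sigma_k$, and the depth $1$ component shows that $c=0$.
If $k$ is even, then $\psi\equiv\sum_{a<b}p_{a,b}\{\sigma_a,\sigma_b\}$, and the depth $2$ component and Theorem~\ref{thm:IT} show that $(p_{a,b})\in\mathsf{P}_k$.
The brackets $\{\sigma_a,\sigma_b\}$ with $a<b$ are linearly independent modulo $\fg^{(3)}$, so we may regard $\overline{\fr}_k$ as a subspace of $\mathsf{P}_k$.

By Theorem~\ref{thm:lattice} and Lemma~\ref{lem:quadratic}, $\overline{\fr}_k\otimes\CC$ contains the vector $(C_{a,b}(\tau))_{a<b,\,a+b=k}$ for every $\tau$.
By Lemma~\ref{lem:span}, these vectors span a space of dimension $\dim S_k=\dim\mathsf{P}_k$.
Hence $\overline{\fr}_k=\mathsf{P}_k$.

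Finally, the part of $\fg^{(3)}$ of weight $\leq12$ is spanned by $\{\sigma_3,\{\sigma_3,\sigma_5\}\}$, which is not in $\fr$ by Lemma~\ref{lem:eleven}.
We have $\mathsf{P}_k=0$ for $k<12$, and $\mathsf{P}_{12}$ is spanned by $(p_{3,9},p_{5,7})=(1,-3)$.
This proves the last assertion.\qed

% --------------------------------------------------------------------------
\section{Multiple harmonic sums without ones}\label{sec:harmonic}
% --------------------------------------------------------------------------
\subsection{Identification of the algebra $\cB$}
% --------------------------------------------------------------------------
Let $U=\QQ\langle\sigma_3,\sigma_5,\dots\rangle$ be the enveloping algebra of $\fg$, with augmentation ideal $I$.
Then $\cM$ is the graded dual of $U$.
An element of $\cM$ has coradical degree at most $2$ exactly when it annihilates $I^3$.

\begin{proposition}\label{prop:B}
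The algebra $\cB$ is the coordinate ring of $\cU/\cN$.
Equivalently, it is the annihilator of the two-sided ideal $U\fr$.
\end{proposition}
\begin{proof}
The coordinate ring of $\cU/\cN$ is generated by the matrix coefficients of the action of $\cU$ on $\QQ\nc{x,y}/(y^2)$.
This action is by algebra automorphisms fixing $x$.
So the ring is generated by the functions $F\mapsto(FyF^{-1})[v]$, where $v$ is a word not containing $y^2$.

Suppose that $v$ begins with $y$.
Then $v=w_{\bk}yx^n$ with $\bk$ without ones, possibly empty.
Sum over the position of the middle letter $y$ of $FyF^{-1}$ in $v$, and compute the coefficients of $F^{-1}$ by reversing words and applying \eqref{eq:reg}.
The result is
\[
(FyF^{-1})[w_{\bk}yx^n]=s_n(\bk)(F).
\]

It remains to treat the words $x^mv$, with $v$ as above; the coefficients of $x^m$ are zero.
The series $FyF^{-1}$ is killed by the derivation $x\mapsto1$, $y\mapsto0$.
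Hence $-(m+1)$ times its coefficient at $x^{m+1}v$ is the sum of its coefficients at the words $x^mv'$, where $v'$ arises by inserting one $x$ somewhere after the first letter of $v$.
No such $v'$ contains $y^2$.
By induction on $m$, all these coefficients lie in $\cB$.
\end{proof}

% --------------------------------------------------------------------------
\subsection{Proof of Theorem~\ref{thm:harmonic}}
% --------------------------------------------------------------------------
The subgroup $\cN$ is normal and graded, so $\cB$ is a graded Hopf subalgebra.
Assertion \eqref{it:low} follows from Proposition~\ref{prop:B} and Theorem~\ref{thm:main}.

We prove \eqref{it:double}.
Since $\fr\subset I^2$, the elements of $\cB$ of coradical degree at most $2$ form the annihilator of $\fr+I^3$.
Let $D\subset\cM$ be the span of the $\za(\bk)$ of depth at most $2$, including $1$.
We must show that the annihilator of $D$ is $\fr+I^3$.

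An element $\psi\in\fg$ acts on series by $\psi\cdot G=D_{\psi}(G)+G\psi$, where $D_{\psi}$ is the derivation $x\mapsto0$, $y\mapsto[\psi,y]$.
This is the derivative of Ihara's product.
By \eqref{eq:reg}, an element $u\in U$ annihilates $D$ exactly when $u\cdot1$ has no terms of depth $\leq2$.
Each generator raises the depth by at least $1$, so $I^3$ annihilates $D$.
In odd weight $a$, the quotient $U/I^3$ is spanned by $\sigma_a$, which does not annihilate $\za(a)$.
In positive even weight, let $u=\sum q_{a,b}\sigma_a\sigma_b$.
The part of $u\cdot1$ of depth $\leq2$ is
\[
\sum_{a,b}q_{a,b}\bigl(D_{\bs_a}(\bs_b)+\bs_b\bs_a\bigr).
\]
Modulo Lie polynomials, this is $\frac12\sum q_{a,b}(\bs_a\bs_b+\bs_b\bs_a)$.
By the Poincar\'e--Birkhoff--Witt theorem, it can vanish only if $q_{a,b}=-q_{b,a}$.
In that case it equals $\sum_{a<b}q_{a,b}\{\bs_a,\bs_b\}$.
By Theorems~\ref{thm:IT} and~\ref{thm:main}, it vanishes exactly when $u\in\fr+I^3$.

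We prove \eqref{it:growth}.
Order the words in $\sigma_3,\sigma_5,\dots$ of a given weight first by length, and then lexicographically with $\sigma_3<\sigma_5<\cdots$.
Let $k$ be even with $k=12$ or $k\geq16$, so that $S_k\neq0$.
By Lemmas~\ref{lem:quadratic} and~\ref{lem:span}, $\fr_k$ contains an element with $p_{3,k-3}\neq0$.
Its smallest word is $\sigma_3\sigma_{k-3}$.
So any word containing this factor is congruent modulo $U\fr$ to a combination of larger words of the same weight.
It follows that $U/U\fr$ is spanned by the words avoiding
\[
\sigma_3\sigma_9,\quad\sigma_3\sigma_{13},\quad\sigma_3\sigma_{15},\quad\sigma_3\sigma_{17},\quad\dots.
\]
Two occurrences of these factors cannot overlap.
By inclusion--exclusion, the number of such words of weight $k$ is $b_k$.

The Hilbert series of $\cM$ is $(1-t^3/(1-t^2))^{-1}$, so $\dim\cM_k$ is asymptotic to a positive multiple of $t_0^{-k}$, where $t_0=0.754\ldots$ is the positive root of $t^3+t^2=1$.
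The denominator in \eqref{it:growth} is positive on $[0,t_0]$.
Since $b_k\geq0$, Pringsheim's theorem shows that $\sum b_kt^k$ has radius of convergence greater than $t_0$.
(Numerically, the radius is $0.764\ldots$.)\qed

\medskip
For $n\geq1$, put $\cA_n\coloneqq\bigl(\prod_p\ZZ/p^n\ZZ\bigr)\big/\bigl(\bigoplus_p\ZZ/p^n\ZZ\bigr)$.
The FMZVs lie in $\cA_1$.

\begin{corollary}\label{cor:FMZV}
The FMZVs of weight $k$ whose indices are without ones span a $\QQ$-vector space of dimension at most $b_k$.
The elements $\bigl(p^{\wt(\bk)}\zeta_{<p}(\bk)\bigr)_p$, for all $\bk$ without ones, generate a $\QQ$-subalgebra of $\cA_{n+1}$ of dimension at most $b_0+\cdots+b_n$.
\end{corollary}
\begin{proof}
The $p$-adic periods give a linear map $\cM_k\to\cA_1$ with $s_0(\bk)\mapsto\zeta_{\cA}(\bk)$, and an algebra homomorphism $\cM/\cM_{>n}\to\cA_{n+1}$ with $\sum_js_j(\bk)\mapsto\bigl(p^{\wt(\bk)}\zeta_{<p}(\bk)\bigr)_p$; see \cite{J,R}.
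Restrict these maps to $\cB$ and apply Theorem~\ref{thm:harmonic}~\eqref{it:growth}.
\end{proof}

% --------------------------------------------------------------------------
\section{Miscellaneous}\label{sec:misc}
% --------------------------------------------------------------------------
We first show that the phenomenon is special to the exponent $2$.

\begin{proposition}\label{prop:cube}
The Lie algebra $\fg$ acts faithfully on $\QQ\nc{x,y}/(y^3)$.
\end{proposition}
\begin{proof}
Let $\psi\in\fg$ satisfy $[\psi,y]\in(y^3)$, and let $\bk$ be a nonempty index without ones.
The word $yw_{\bk}$ does not contain $y^3$ and ends in $x$.
Its coefficient in $[\psi,y]$ is $-\psi[w_{\bk}]$, which is therefore $0$.
By Brown's theorem \cite{B1}, these $\za(\bk)$ span $\cM$ in positive weights.
Hence $\psi=0$.
\end{proof}

\begin{remark}\label{rem:question}
Theorem~\ref{thm:main} determines $\fr$ modulo $\fg^{(3)}$, and completely up to weight $12$.
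We do not know whether $\fr$ is generated by the elements coming from Theorem~\ref{thm:lattice}.
If it is, and if these relations have no syzygies, then
\[
\sum_{k\geq0}\dim\cB_k\,t^k=\left(1-\frac{t^3}{1-t^2}+\frac{t^{12}}{(1-t^4)(1-t^6)}\right)^{-1}.
\]
This is the series that Brown \cite{B3} conjectured for depth-graded totally odd MZVs, summed over all depths.
The algebra $\cB$ would then realize that series as a canonical Hopf subalgebra of $\cM$, defined without the depth filtration.
\end{remark}

% --------------------------------------------------------------------------
\end{document}
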